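# Online Network Design with Holding and Backlog Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

In online network design over time, requests of various types arrive, and the algorithm performs services. Serving a set $S$ of types costs $f(S)$, for example the weight of a Steiner tree or the length of a delivery tour. Each request also pays a penalty that depends on when it is served.

Logarithmic competitive ratios are known when penalties only increase. In the holding-and-backlog model, a penalty falls until a due date and rises afterwards. There, ratios independent of the request sequence were known only for the Joint Replenishment Problem and its special cases.

We give a deterministic $O(\log n)$-competitive algorithm for holding and backlog costs and **every** monotone subadditive $f$, where $n$ is the number of requested types. This bound is optimal, even for randomized algorithms. It covers Steiner tree and forest, inventory routing, set cover and submodular joint replenishment. On trees, we show that holding costs change the deterministic competitive ratio by at most a factor of $9$, which gives an $O(D)$-competitive algorithm for depth $D$.

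These results require penalties with a single valley. With two valleys, the ratio is unbounded even for $n=1$.

## 1 Introduction

Many online problems ask when to pay for a shared resource and which requests should share it. Each request has a *type*, and a *service* for a set $S$ of types costs $f(S)$. If $f(S)$ is a fixed charge plus a charge per type, this is the *Joint Replenishment Problem* (JRP). If it is the weight of the subtree joining $S$ to the root of a given tree, it is the *Multi-Level Aggregation Problem* (MLAP). If it is the length of a shortest tour from a depot through $S$, it is *inventory routing*.

These problems are usually studied with *delay functions*, which penalize only waiting. Under that assumption, one framework gives logarithmic ratios for a wide range of network design problems [6, 10].

In inventory applications, early delivery also has a price. Moseley, Niaparast and Ravi [12] introduced an online model in which a request pays a *holding cost* before its due date and a *backlog cost* after it. In this model the JRP, which corresponds to trees of depth two, has a constant ratio [4, 12, 14].

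For deeper trees, Azar and Iluz [3] handle arbitrary penalties by making one copy of the tree for each candidate service time and solving a multicast problem on the copies. Their ratio grows with the number of requests and the length of the service windows.

This leaves open whether network design with holding and backlog costs has a ratio that depends only on the network. We show that it does, using the time-indexed copies of [3] as a planning tool.

### 1.1 Our Results

Let $m$ be the number of requests and $n\le m$ the number of distinct types among them. Neither has to be known in advance. Every request may have its own holding and backlog functions.

- For every monotone subadditive $f$, there is a deterministic $8(2+\lceil\log_2 n\rceil)$-competitive algorithm (Theorem 4.1). The order is optimal: Carrasco et al. [10] prove a randomized lower bound of $\Omega(\log m)$ already for delay functions.
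- On any tree, a deterministic $\gamma$-competitive algorithm for delay functions yields a deterministic $9\gamma$-competitive algorithm for holding and backlog costs (Theorem 5.1). With [1], the ratio is $O(D)$ on trees of depth $D$.
- With two valleys per penalty function and a single type, every randomized algorithm has ratio $\Omega(m^{1/4})$ (Theorem 6.1).

On a graph with vertex set $V$, the first result gives ratio $O(\log|V|)$ for inventory routing, multicut, and Steiner tree and forest, including their node-weighted and directed versions. Giving each request its own type yields $O(\log m)$ for facility location and capacitated routing.

**Remark.** The general algorithm solves offline instances exactly, so we do not claim that it runs in polynomial time. The reduction on trees solves no such instances.

### 1.2 Our Techniques

We start from the framework of Azar and Touitou [6] for delay functions. Requests have levels, and a round of level $j$ spends $O(2^j)$ to push the next unpaid penalty as far into the future as possible. Its analysis relies on two facts that holding costs destroy.

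1. **One service now can imitate everything the optimum does in an interval.** With holding costs, the times of those services matter. Following [3], we use one copy of the network per future time and encode penalties as pendant edges. A round solves this multicast instance and books the resulting future services. The optimum's schedule is then a candidate solution to the instance.

2. **Cheap types can be cleared at negligible cost.** This is why only $O(\log n)$ levels charge each optimal service. With holding costs, clearing a cheap type may be very expensive. We spend a limited amount on its holding costs and restart its remaining requests at their lowest level. The optimum can be repaired to serve the restarted requests again, and its own penalties pay for the repair.

On trees, applying the second idea to every edge gives the black-box reduction.

### 1.3 Related Works

**Holding and backlog costs.** Moseley et al. [12] gave a $30$-competitive JRP algorithm for uniform cost functions. Azar and Lewkowicz [4] and Shmoys, Suriyanarayana and Umboh [14] obtained constant ratios for request-dependent functions. They rank early requests by the time at which the backlog would reach the current holding cost. Our procedure in Section 3 is a fractional form of that rule. Offline inventory routing and submodular JRP are studied in [9, 13].

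**Network design with delay.** Carrasco et al. [10] obtained ratio $O(\log m)$ for general service costs. Azar and Touitou [6] obtained $O(\log|E|)$, times an offline approximation factor, for a network with element set $E$. We borrow their levels, prepaid penalties and forwarding of time. Touitou [15] proved nearly matching lower bounds for node-weighted and directed Steiner problems.

**Multi-level aggregation.** For delay functions, the ratio was improved from $O(D^42^D)$ [7] to $O(D^2)$ [5], and recently to $2D$ [1]. For arbitrary penalties, [3] gives a randomized ratio of $O(D\log m\log(mDW))$, where $W$ is a normalized window length. It uses the online multicast algorithm of [2] and extends to Steiner tree through tree embeddings [11]. For single-valley penalties, our bounds are deterministic and remove the dependence on $m$ and $W$.

### 1.4 Paper Organization

Section 2 defines the problem and the multicast instance. Section 3 gives a procedure used by both algorithms. Section 4 treats general service costs, and Section 5 treats trees. Section 6 proves the lower bound, and Section 7 lists open problems.

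## 2 Preliminaries

### 2.1 Network design with holding and backlog costs

**Notation and Formal Definition.** The function $f$ is defined on finite sets of types. It is monotone and subadditive, and $f(\emptyset)=0$. We write $f(x)$ for $f(\{x\})$ and $z^+$ for $\max\{z,0\}$.

A request $\rho$ has a type $x_\rho$, an arrival time $a_\rho$, and a continuous penalty function $c_\rho:[a_\rho,\infty)\to[0,\infty)$. All three are revealed at time $a_\rho$. The penalty is non-increasing up to a *due date* $d_\rho\ge a_\rho$, is non-decreasing afterwards, and tends to infinity. Delay functions are the case $d_\rho=a_\rho$. There are finitely many requests.

We assume $c_\rho(d_\rho)=0$, since subtracting a constant from a penalty can only increase an algorithm's ratio. We also assume $f(x_\rho)>0$, since otherwise $\rho$ can be served alone at its due date for free.

The *backlog* of $\rho$ is
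$$b_\rho(t)=\begin{cases}0&t\le d_\rho,\\ c_\rho(t)&t\ge d_\rho.\end{cases}$$
It is continuous and non-decreasing, and $b_\rho\le c_\rho$.

**Feasible Solution.** A solution is a finite list of services $(t,S)$, with each request $\rho$ assigned to a service satisfying $t\ge a_\rho$ and $x_\rho\in S$. Services may be simultaneous. At each time, an online algorithm sees the new arrivals and then decides which requests to serve at that time.

**The Goal.** Minimize the sum of $f(S)$ over all services plus the penalties of the requests at their assigned times. The minimum is denoted by $\mathrm{OPT}$.

### 2.2 Discrete time and hard deadlines

Our results extend to the usual inventory model, in which time is integral and penalties may be infinite.

**Lemma 2.1.** *An $\alpha$-competitive algorithm for the model above yields a $2\alpha$-competitive algorithm for integer times and single-valley penalties with values in $[0,\infty]$ that tend to infinity.*

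*Proof.* Let $[l,e]$ be the range of integers on which $c_\rho\le f(x_\rho)$. An optimal solution serves $\rho$ in this range, since it could otherwise serve $\rho$ alone at $d_\rho$ for less. Release $\rho$ at time $l$, interpolate $c_\rho$ linearly on $[l,e]$, and continue with slope $f(x_\rho)$ after $e$. The optimum does not increase.

At integer time $i$, simulate the continuous algorithm on $[i,i+1)$. Perform each of its services at both $i$ and $i+1$. A request served at a simulated time $s\le e$ uses the cheaper of $\lfloor s\rfloor$ and $\lceil s\rceil$. A request served in $(e,e+1)$ uses time $e$. Neither pays more than its simulated penalty.

A request not served before $e+1$ in the simulation is served alone at time $e$. This costs $c_\rho(e)+f(x_\rho)$, which is again at most its simulated penalty. ∎

### 2.3 Credits and the multicast instance

Our algorithms keep a non-decreasing *credit* $p_\rho$ for each request, initially $0$. We charge the algorithm for every increase of a credit. Serving $\rho$ at time $s$ is then charged only $(c_\rho(s)-p_\rho)^+$. These charges bound the true penalties from above.

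Let $S$ be a set of requests that have arrived by time $t$. As in [3], take one copy of the network for every time $s\ge t$. In copy $s$, attach $\rho$ to its type by a pendant edge of cost $(c_\rho(s)-p_\rho)^+$. Each request must be connected in one copy.

Formally, a solution partitions $S$ into batches $B$ and gives each batch a time $s_B\ge t$. Its cost is
$$\sum_B\Big(f(\{x_\rho:\rho\in B\})+\sum_{\rho\in B}(c_\rho(s_B)-p_\rho)^+\Big).$$
Let $\mathrm{MC}_t(S)$ be the minimum cost. It is attained because there are finitely many partitions and the penalties are continuous and tend to infinity. To *book* $S$ is to fix an optimal solution and perform its services when their times come.

## 3 Paying Holding Costs in Advance

The following procedure spends a budget $\beta>0$ on the holding costs of a set $Q$ of requests at time $t$. It requires $p_\rho\ge b_\rho(t)$ for all $\rho\in Q$.

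> **Algorithm 1: Advance$(Q,\beta,t)$**
>
> 1. If $\sum_{\rho\in Q}(c_\rho(t)-p_\rho)^+\le\beta$, raise every credit to at least $c_\rho(t)$ and stop.
> 2. Otherwise, let $q_\rho(\tau)=\min\{c_\rho(t),b_\rho(\tau)\}$. The *horizon* is the first $\tau$ with $\sum_{\rho\in Q}(q_\rho(\tau)-p_\rho)^+=\beta$. Raise every credit to at least $q_\rho(\tau)$.

The sum in line 2 is continuous in $\tau$, is zero at $\tau=t$, and eventually exceeds $\beta$. Hence the horizon exists and $\tau>t$. A request is *funded* if $p_\rho\ge c_\rho(t)$ after the call. If some request is unfunded, the call has a horizon.

**Charging to offline penalties.** Fix an optimal solution, and let $o_\rho$ be the penalty it pays for $\rho$. Several steps of our algorithms set a target $q$ for a request's credit. After such a step, either the credit is at least $q$ or the request is never considered again.

Call $[p_\rho,q]$ the *slice* of $\rho$ in that step, where $p_\rho$ is the credit before the step. The slice is empty if $q<p_\rho$. The *overlap* of the step is the sum, over its requests, of the length of the slice intersected with $[0,o_\rho]$. The slices of one request have disjoint interiors, so
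$$\text{the total overlap of all steps is at most }\sum_\rho o_\rho.\tag{1}$$

**Lemma 3.1.** *Suppose Advance$(Q,\beta,t)$ has horizon $\tau$.*

*(a) Every unfunded request satisfies $t<d_\rho$ and $b_\rho(\tau)\le p_\rho$ after the call. Moreover, $c_\rho(s)\le c_\rho(t)$ for all $s\in[t,\tau]$.*

*(b) If every $\rho\in Q$ has a time $s_\rho\ge a_\rho$ outside $(t,\tau]$ with $c_\rho(s_\rho)\le o_\rho$, then the overlap of the call is $\beta$.*

*Proof.* (a) We have $b_\rho(t)\le p_\rho<c_\rho(t)$, so $t<d_\rho$. Since $q_\rho(\tau)\le p_\rho<c_\rho(t)$, we also get $b_\rho(\tau)\le p_\rho<c_\rho(t)$. Now let $s\in[t,\tau]$. If $s\le d_\rho$, then $c_\rho(s)\le c_\rho(t)$ by monotonicity. Otherwise $c_\rho(s)\le b_\rho(\tau)<c_\rho(t)$.

(b) Consider a request whose credit is raised. If $s_\rho>\tau$, then $o_\rho\ge b_\rho(s_\rho)\ge q_\rho(\tau)$.

Suppose instead that $s_\rho\le t$. Before the call we have $c_\rho(t)>p_\rho\ge b_\rho(t)$, so $t<d_\rho$. Hence $o_\rho\ge c_\rho(s_\rho)\ge c_\rho(t)\ge q_\rho(\tau)$.

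In both cases the whole slice lies in $[0,o_\rho]$. The slices have total length $\beta$. ∎

## 4 Algorithm for General Service Costs

**Theorem 4.1.** *For every monotone subadditive $f$, there is a deterministic online algorithm whose cost is at most $8(2+\lceil\log_2 n\rceil)\cdot\mathrm{OPT}$.*

A request is *waiting* from its arrival until it is served or booked. Each waiting request has an integer *level*. On arrival this is its *base level*, the integer $j$ with $2^{j-1}\le f(x_\rho)<2^j$. The *debt* of a waiting request at time $t$ is $(b_\rho(t)-p_\rho)^+$.

When the total debt of the level-$j$ requests reaches $2^{j-1}$, the algorithm runs a round of level $j$. If several levels qualify at once, it runs only the highest. Let $n_t$ be the number of types seen by time $t$.

> **Algorithm 2: Round of level $j$ at time $t$**
>
> Let $Q$ be the waiting requests of level at most $j$. Call a type $x$ *cheap* if $f(x)\le 2^j/n_t$.
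>
> **1. Debts.** Raise the credit of each $\rho\in Q$ to at least $b_\rho(t)$.
>
> **2. Cheap types.** For each cheap type $x$ in $Q$, let $Q_x$ be its requests in $Q$, and call Advance$(Q_x,f(x),t)$. Serve the funded requests now, using the service $\{x\}$. *Restart* the others by returning them to their base level. They keep their credits.
>
> **3. Planning.** Let $Q'$ be the requests of $Q$ whose types are not cheap. If $\mathrm{MC}_t(Q')\le2^j$, book $Q'$. Otherwise, define
> $$\Phi(\tau)=\min_{S\subseteq Q'}\Big(\mathrm{MC}_t(S)+\sum_{\rho\in Q'\setminus S}(b_\rho(\tau)-p_\rho)^+\Big).$$
> The *horizon* is the first $\tau$ with $\Phi(\tau)=2^j$. Book a minimizing set $S$. Raise the credit of each $\rho\in Q'\setminus S$ to at least $b_\rho(\tau)$, and *promote* it to level $j+1$.

The function $\Phi$ is continuous, satisfies $\Phi(t)=0$, and tends to $\mathrm{MC}_t(Q')$. Hence the horizon exists and exceeds $t$. When Step 3 has a horizon, we define its slices by the targets $b_\rho(\tau)$ for **all** $\rho\in Q'$, including the booked requests.

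After a round, every level's debt is strictly below its threshold. Rounds therefore occur at distinct times.

### 4.1 The cost of a round

**Lemma 4.2.** *A round of level $j$ is charged at most $4\cdot2^j$, including its booked services.*

*Proof.* The debt at level $i$ never exceeds $2^{i-1}$. Step 1 therefore costs at most $\sum_{i\le j}2^{i-1}=2^j$. Step 2 costs at most $2f(x)\le2\cdot2^j/n_t$ for each of at most $n_t$ types. Step 3 costs at most $2^j$. ∎

### 4.2 Repairing the optimum

The analysis maintains a *reference solution*, initially the fixed optimum. Let $s_\rho$ be the time at which the reference solution currently serves $\rho$. We may add services and postpone these times, but we never remove a service. The numbers $o_\rho$ remain fixed.

**Lemma 4.3.** *The reference solution can be maintained so that the following hold.*

1. *Each $s_\rho$ is the time of a reference service containing $x_\rho$, and $c_\rho(s_\rho)\le o_\rho$.*
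2. *The added services cost at most the total overlap of the calls in Step 2.*
3. *At the start of any round, and for every $j$, each waiting request of level at most $j$ has $s_\rho$ strictly later than all earlier rounds of level at least $j$.*

*Proof.* We change the reference solution only when a call Advance$(Q_x,f(x),t)$ has a horizon $\tau$. If no reference service in $(t,\tau]$ contains $x$, add the service $(\tau,\{x\})$. In that case Lemma 3.1(b) shows that the call has overlap $f(x)$. This proves property 2.

Some reference service containing $x$ now takes place at a time $s\in(t,\tau]$. Reassign to it every restarted request of $Q_x$ with $s_\rho\le t$. Lemma 3.1(a) gives $t<d_\rho$ and
$$c_\rho(s)\le c_\rho(t)\le c_\rho(s_\rho),$$
so property 1 is preserved. From now on, every request restarted at time $t$ has $s_\rho>t$.

For property 3, consider the last earlier round of level at least $j$. Let its level be $j'$ and its time be $t^-$. If $\rho$ arrived after $t^-$, then $s_\rho\ge a_\rho>t^-$.

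Otherwise, that round either restarted $\rho$ or left it at a level above $j'$. In the second case, only a later round of level above $j'$ could have changed its level. There has been no such round, yet $\rho$ now has level at most $j\le j'$. Hence $\rho$ was restarted at $t^-$, and $s_\rho>t^-$. ∎

### 4.3 Charging the rounds

For $F\ge0$, define
$$\mu_j(F)=\begin{cases}\min\{F,2^{j-1}\}&F\ge2^{j-1}/n,\\0&\text{otherwise.}\end{cases}$$
For $F>0$, the powers of two that are at most $F$ sum to at most $2F$, and at most $\lceil\log_2n\rceil$ powers of two lie in $(F,nF]$. Hence
$$\sum_{j\in\mathbb Z}\mu_j(F)\le LF,\qquad\text{where } L=2+\lceil\log_2n\rceil.\tag{2}$$

For a round $\sigma$ of level $j$ at time $t$, let $I_\sigma=(t^-,t]$. Here $t^-$ is the time of the preceding round of level at least $j$, or $-\infty$ if there is none. Rounds of the same level have disjoint intervals.

**Lemma 4.4.** *Each round $\sigma$ can be assigned an execution of Step 1 or Step 3, with overlap $\omega_\sigma$, such that no execution is assigned twice and*
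$$2^{j-1}\le\omega_\sigma+\sum_{\substack{\text{reference services }(s,S)\\ s\in I_\sigma}}\mu_j(f(S)),$$
*where $j$ is the level of $\sigma$.*

*Proof.* Let $P$ be the set of level-$j$ requests with positive debt at the start of $\sigma$. Their debts sum to $2^{j-1}$.

**Case 1: every request in $P$ has base level $j$.** Assign Step 1 of $\sigma$.

Suppose some $\rho\in P$ has $s_\rho\le t$. By Lemma 4.3, $s_\rho\in I_\sigma$. The corresponding reference service costs at least $f(x_\rho)\ge2^{j-1}$, which proves the inequality.

Otherwise, $o_\rho\ge b_\rho(s_\rho)\ge b_\rho(t)$ for every $\rho\in P$. Their slices then lie in $[0,o_\rho]$, so $\omega_\sigma\ge2^{j-1}$.

**Case 2: some $\rho^*\in P$ received its current level by promotion.** Let $\sigma'$ be the round that last promoted it. This round has level $j-1$. Denote its time by $t'$ and its planning horizon by $\tau$.

No round of level at least $j$ lies between $\sigma'$ and $\sigma$, since such a round would have processed $\rho^*$. Thus $t'\in I_\sigma$, and $\sigma$ is the first round of level at least $j$ after $\sigma'$. We may therefore assign Step 3 of $\sigma'$ to $\sigma$. Since $\rho^*$ has credit at least $b_{\rho^*}(\tau)$ and has positive debt at $t$, we also have $\tau<t$.

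In the rest of the proof, $Q'$, $p_\rho$ and $s_\rho$ take their values at the start of Step 3 of $\sigma'$. We bound $\Phi(\tau)$ using the set
$$S=\{\rho\in Q':b_\rho(\tau)>o_\rho\}.$$

A request in $Q'\setminus S$ contributes $(b_\rho(\tau)-p_\rho)^+$. This equals its share of the overlap, because $b_\rho(\tau)\le o_\rho$.

A request $\rho\in S$ has $s_\rho\le\tau$, since otherwise $o_\rho\ge b_\rho(s_\rho)\ge b_\rho(\tau)$. By Lemma 4.3 it also has $s_\rho>t^-$. So its reference service lies in $I_\sigma$.

Form one batch for each reference service used by $S$. If that service has time $s$, place the batch in the copy for time $\max\{s,t'\}$. By monotonicity of $f$, the batch's service cost is at most that of the reference service. The pendant edge of each $\rho\in S$ costs at most $(o_\rho-p_\rho)^+$:

- If $s_\rho\ge t'$, this follows from $c_\rho(s_\rho)\le o_\rho$.
- If $s_\rho<t'\le d_\rho$, then $c_\rho(t')\le c_\rho(s_\rho)\le o_\rho$.
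- If $s_\rho<t'$ and $t'>d_\rho$, then $c_\rho(t')=b_\rho(t')\le p_\rho$ by Step 1, so the edge is free.

Since $o_\rho<b_\rho(\tau)$, the quantity $(o_\rho-p_\rho)^+$ is again the request's share of the overlap. Altogether,
$$2^{j-1}=\Phi(\tau)\le\omega_\sigma+\sum F,$$
where $F$ ranges over the costs of the reference services used by $S$.

Each of these services contains a type that was not cheap in $\sigma'$, so $F>2^{j-1}/n$. If one of them has $F\ge2^{j-1}$, it alone proves the lemma. Otherwise $\mu_j(F)=F$ for all of them, and the displayed inequality proves the lemma. ∎

*Proof of Theorem 4.1.* Let $C$ be the service cost of the optimum. Let $\omega_2$ be the total overlap of Step 2, and let $\omega_{13}$ be that of Steps 1 and 3. By Lemma 4.3, the reference services cost at most $C+\omega_2$.

Sum Lemma 4.4 over any finite prefix of the rounds. Intervals of the same level are disjoint, so (2) and (1) give
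$$\sum_\sigma2^{\mathrm{level}(\sigma)-1}\le L(C+\omega_2)+\omega_{13}\le L\Big(C+\sum_\rho o_\rho\Big)=L\cdot\mathrm{OPT}.$$

No level is below the smallest base level, so there are finitely many rounds. Every request is eventually served or booked, since otherwise its debt would trigger another round. By Lemma 4.2, the total cost is at most $8L\cdot\mathrm{OPT}$. ∎

## 5 Reduction to Delay Functions on Trees

In this section the types are the non-root nodes of a rooted tree with positive edge weights $w_e$. The cost $f(S)$ is the weight of the union of the paths from $S$ to the root.

**Theorem 5.1.** *Let $\mathcal A$ be a deterministic $\gamma$-competitive algorithm for delay functions on a given tree. Then there is a deterministic $9\gamma$-competitive algorithm for holding and backlog costs on that tree.*

Ahmadian et al. [1] give a deterministic $2D$-competitive algorithm for arbitrary delay functions on trees of depth $D$. This yields the following.

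**Corollary 5.2.** *MLAP with holding and backlog costs has a deterministic $O(D)$-competitive algorithm.*

We simulate $\mathcal A$ on *proxies*. A proxy of $\rho$ is a request at $x_\rho$ with delay function $(b_\rho(\cdot)-p_\rho)^+$, where $p_\rho$ is fixed at its value when the proxy is released. The first proxy is released at time $a_\rho$.

> **Algorithm 3: Response to a service of $\mathcal A$**
>
> Suppose that at time $u$, $\mathcal A$ uses a subtree $T$ to serve the proxies of a nonempty set $Q$. Choose $t>u$ with $\sum_{\rho\in Q}(b_\rho(t)-b_\rho(u))\le w(T)$. At time $t$:
>
> 1. Raise the credit of each $\rho\in Q$ to at least $b_\rho(t)$.
> 2. For each edge $e\in T$ in turn, call Advance$(Q_e,w_e,t)$, where $Q_e$ is the set of requests of $Q$ below $e$.
> 3. Perform the service $T$, and serve every $\rho\in Q$ with $p_\rho\ge c_\rho(t)$. Release a new proxy for each remaining request of $Q$.

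Each new proxy has zero delay when released. Only finitely many proxies are released. Indeed, a response that releases one raises credits by at least $\min_e w_e$ through Advance, and Advance can add at most $c_\rho(a_\rho)$ in total to the credit of $\rho$.

To bound the optimum for the proxies, we must combine edges bought in different copies of the tree. The following argument is modeled on the offline 2-approximation for deadlines in [8].

**Lemma 5.3.** *Give each edge $e$ a finite set $E_e$ of times. There is a schedule of services of cost at most $2\sum_e w_e|E_e|$ with the following property. If an interval $J$ meets $E_e$ for every edge $e$ on the path from $x$ to the root, then some service during $J$ contains $x$.*

*Proof.* We define sets $R_e$ from the root downwards. For an edge incident to the root, let $R_e=E_e$. For an edge $e$ with parent edge $e'$ and each $s\in E_e$, put into $R_e$ the last element of $R_{e'}$ at or before $s$ and the first at or after $s$, when they exist.

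Then $R_e\subseteq R_{e'}$ and $|R_e|\le2|E_e|$. Buying each edge $e$ at the times in $R_e$ therefore gives rooted subtrees of the stated total cost.

If $J$ meets $R_{e'}$ and contains some $s\in E_e$, then it contains one of the two elements chosen for $s$. Induction down the path to $x$ completes the proof. ∎

**Lemma 5.4.** *The optimum for the proxy instance is at most $3\cdot\mathrm{OPT}$.*

*Proof.* The fixed optimum serves all first proxies at cost at most $\mathrm{OPT}$, since $b_\rho\le c_\rho$.

For the other proxies, start with $E_e$ equal to the set of times at which the optimum uses $e$. Consider each call Advance$(Q_e,w_e,t)$ that has a horizon $\tau_e$. If the optimum does not use $e$ during $(t,\tau_e]$, add $\tau_e$ to $E_e$. In that case the optimum serves no request of $Q_e$ during this interval, so the call has overlap $w_e$ by Lemma 3.1(b). By (1),
$$\sum_e w_e|E_e|\le\mathrm{OPT}.$$

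Suppose a new proxy of $\rho$ is released at time $t$. Then $\rho$ was unfunded after the call for every edge $e$ on its path. Each of these calls therefore has a horizon $\tau_e$, and $b_\rho(\tau_e)\le p_\rho$ by Lemma 3.1(a).

The proxy thus has zero delay throughout $J=[t,\max_e\tau_e]$, and $J$ meets $E_e$ for every edge on the path. Lemma 5.3 serves all these proxies with no delay at total cost at most $2\cdot\mathrm{OPT}$. ∎

*Proof of Theorem 5.1.* In one response, Step 1 costs at most $w(T)$ plus the delay that $\mathcal A$ pays for the proxies of $Q$. Steps 2 and 3 each cost at most $w(T)$. Our total cost is therefore at most three times that of $\mathcal A$.

Since $\mathcal A$ is deterministic, its guarantee applies to the proxy instance even though that instance was built adaptively. Lemma 5.4 now gives the bound $9\gamma\cdot\mathrm{OPT}$. ∎

## 6 Lower Bound

A penalty has *two valleys* if its domain splits into two intervals, on each of which it is first non-increasing and then non-decreasing. For such penalties, no bound in terms of $n$ is possible.

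**Theorem 6.1.** *With one type and continuous two-valley penalties, every randomized online algorithm has ratio $\Omega(m^{1/4})$.*

*Proof.* Let a service cost $1$. Fix an integer $R\ge2$ and set $\varepsilon=R^{-1/2}$. We maintain $R$ intervals, initially $K_g=[R+g,R+g+1]$ for $g=1,\dots,R$.

At each time $i=1,\dots,R$, one request arrives for each $g$, so $m=R^2$. Let $J$ be the open left half of the current $K_g$, and let $Z$ be the closed middle third of $J$. The request's penalty rises from $\varepsilon$ at time $i$ to $1$ at time $i+\frac12$, and stays at $1$ until $J$ begins. It then falls to $0$ on $Z$, returns to $1$ at the end of $J$, and grows without bound.

After time $i+\frac12$, each of these requests is independently *marked* with probability $\varepsilon$. If it is marked, replace $K_g$ by its closed right half. Otherwise, replace $K_g$ by $Z$. The intervals $J$ of the marked requests are pairwise disjoint.

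If the algorithm serves a request by time $i+\frac12$, it pays at least $\varepsilon$. If it does not, the request is marked with probability $\varepsilon$, independently of that decision. The algorithm then either pays a penalty of at least $1$ or performs a service inside that request's interval $J$. By disjointness, its expected cost is at least $\varepsilon R^2=R^{3/2}$.

An offline solution serves the marked requests on arrival, using $R$ services. It serves all other requests at zero penalty, using one service in each final $K_g$. Its expected cost is at most $2R+\varepsilon^2R^2=3R$. The ratio of the expected costs is at least $\sqrt R/3=m^{1/4}/3$. ∎

## 7 Conclusions and Open Problems

For general subadditive service costs, the optimal competitive ratio with holding and backlog costs is $\Theta(\log n)$, the same as with delay alone. On each fixed tree, the deterministic ratios of the two models agree up to a constant factor.

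Three questions remain. First, can the bound of Theorem 4.1 be achieved in polynomial time for Steiner tree or inventory routing? Our planning step is itself an offline inventory problem. Second, does a constant-loss reduction like Theorem 5.1 exist for every subadditive cost, or for randomized algorithms? Third, what are the optimal ratios with holding costs when the service cost depends on the positions of moving servers?

## References

[1] S. Ahmadian, S. Chawla, R. Kumar, M. Purohit and S. Zhang. Multi-level aggregation via dual fitting: An $O(D)$-competitive algorithm. arXiv:2608.04258, 2026.

[2] N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder and J. Naor. A general approach to online network optimization problems. *ACM Transactions on Algorithms* 2(4), 2006.

[3] Y. Azar and L. Iluz. Beyond monotone delays for multi-level aggregation. arXiv:2607.04317, 2026.

[4] Y. Azar and S. Lewkowicz. Online joint replenishment problem with arbitrary holding and backlog costs. arXiv:2507.16096, 2025.

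[5] Y. Azar and N. Touitou. General framework for metric optimization problems with delay or with deadlines. FOCS 2019.

[6] Y. Azar and N. Touitou. Beyond tree embeddings: A deterministic framework for network design with deadlines or delay. FOCS 2020.

[7] M. Bienkowski et al. Online algorithms for multilevel aggregation. *Operations Research* 68(1), 2020.

[8] M. Bienkowski et al. New results on multi-level aggregation. *Theoretical Computer Science* 861, 2021.

[9] T. Bosman and N. Olver. Improved approximation algorithms for inventory problems. IPCO 2020.

[10] R. A. Carrasco, K. Pruhs, C. Stein and J. Verschae. The online set aggregation problem. LATIN 2018.

[11] J. Fakcharoenphol, S. Rao and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *Journal of Computer and System Sciences* 69(3), 2004.

[12] B. Moseley, A. Niaparast and R. Ravi. Putting off the catching up: Online joint replenishment problem with holding and backlog costs. SODA 2025.

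[13] V. Nagarajan and C. Shi. Approximation algorithms for inventory problems with submodular or routing costs. *Mathematical Programming* 160, 2016.

[14] D. B. Shmoys, V. Suriyanarayana and S. W. Umboh. Improved online algorithms for inventory management problems with holding and delay costs: Riding the wave makes things simpler, stronger, & more general. 2025.

[15] N. Touitou. Nearly-tight lower bounds for set cover and network design with deadlines/delay. ISAAC 2021.
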